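\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}

\title{A three-term recurrence for the singular instanton homology ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xie and Zhang that characterizes the ring structure on the singular instanton homology of $(S^1\times\Sigma,S^1\times\{p_1,\dots,p_n\})$. Their wall-crossing computation is replaced by elementary algebra, which shows that one of their nine conditions follows from the others. The proof also gives explicit generating relations for every genus and every odd $n$.
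\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g$ with an odd number $n=2m+1$ of marked points $p_1,\dots,p_n$. The pair of pants defines a product on the singular instanton homology
\[
\bV_{g,n}=\mathrm{I}(S^1\times\Sigma,\,S^1\times\{p_1,\dots,p_n\},\,\emptyset;\bC),
\]
and the resulting ring is described by a family of polynomial ideals $J^+_{g,n}$. Xie and Zhang \cite[Theorem 5.2]{XZ23} proved that nine algebraic conditions characterize this family. Our purpose is to give a simpler proof of their theorem, which appears below as Theorem \ref{thm_main}.

The corresponding ring without marked points was found by Mu\~noz \cite{Mu}. In genus zero, $\bV_{g,n}$ was determined by Street \cite{St}, and with local coefficients by Kronheimer and Mrowka \cite{KM}. Partial results in higher genus were obtained in \cite{XZ19}. The proof in \cite{XZ23} adds two long arguments to this earlier work. One finds generators for the relations in the cohomology of the moduli space of parabolic bundles. The other computes the sub-leading terms of the Floer relations by wall-crossing for instantons on $\mathbb{CP}^1\times\Sigma$.

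We replace both arguments by the study of one recurrence,
\[
Y_{g+1,l}=Y_{g,l+1}+x^2\,Y_{g,l-1},
\]
which trades a handle for a pair of marked points. The isotypic components of the Mumford relations satisfy it, and this reduces the generation theorem to the linear independence of polynomials of different degrees (Section \ref{sec_generators}). The components of the Floer relations turn out to satisfy the same recurrence, with no correction terms. Comparing one marked point with three then forces the relations for $n=1$, and comparing with five forces the signs of the eigenvalues to alternate (Section \ref{sec_n=1}). The sub-leading terms can be read off from the answer, so the condition that prescribes them is redundant. We also obtain explicit generators for all $n$, where \cite{XZ23} has a formula for $n=1$ and an algorithm for larger $n$.

All the results we quote are older than \cite{XZ23}, and they are stated in Propositions \ref{prop_classical} and \ref{prop_floer}. From the wall-crossing computation of \cite{KM} we need only one sign, for the sphere with three marked points.

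Several ideas are borrowed. Lifting cohomological relations to Floer homology and fixing the undetermined coefficients by eigenvalues is the method of \cite{Mu}. The decomposition of the relations under flip symmetries goes back to \cite{St} in genus zero. From \cite{XZ23} we take the comparison of Poincar\'e series after reduction modulo $\gamma$, the use of a weight bound to constrain the recursion for $n=1$, and the injectivity of specialization on isotypic components. The elements in Lemma \ref{lem_independent} are reminiscent of the basis of King and Newstead \cite{KN} in the non-singular case.

Section \ref{sec_prelim} fixes notation and states the quoted results. Section \ref{sec_generators} treats the cohomology ring, and Section \ref{sec_n=1} treats one marked point. Section \ref{sec_subleading} constructs the explicit relations and finds their sub-leading terms. Section \ref{sec_main} states and proves the main theorem.

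\section{Preliminaries}
\label{sec_prelim}

Our conventions are those of \cite[Section 2]{XZ23}. Throughout, $n=2m+1$.

\subsection{The ideals $J^+_{g,n}$}
Let $P_n=\bC[\alpha,\beta,\gamma,\delta_1,\dots,\delta_n]$. We give $\alpha,\beta,\gamma,\delta_i$ the \emph{weights} $1,2,3,1$, so that weight is half the cohomological degree. The \emph{leading term} of a non-zero polynomial is its non-zero homogeneous part of highest weight, and the weight of the polynomial is the weight of that part.

Put $\omega=\alpha+\frac12\sum\delta_i$. For $S\subset\{1,\dots,n\}$, the \emph{flip} $\tau_S$ is the automorphism of $P_n$ that negates $\delta_i$ for $i\in S$ and fixes $\omega,\beta,\gamma$ and the other $\delta_i$. It is called \emph{even} when $|S|$ is even. The homomorphism $\pi:P_{n+2}\to P_n$ sends $\delta_{n+1}$ to $-\delta_n$ and $\delta_{n+2}$ to $\delta_n$, and fixes $\alpha,\beta,\gamma,\delta_1,\dots,\delta_n$.

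Let $\hat E$ be the involution of $\bV_{g,n}$ denoted by $\epsilon$ in \cite{KM}, and let $\bV^+_{g,n}$ be the $(+1)$--eigenspace of $E=(-1)^m\hat E$. The ring $P_n$ acts on $\bV^+_{g,n}$ by
\[
\alpha=\mu(\Sigma),\qquad \beta=\mu(\mathrm{pt}),\qquad \gamma=\sum_{i=1}^g\mu(a_i)\mu(a_{i+g}),\qquad \delta_i=\sigma_{p_i},
\]
where $a_1,\dots,a_{2g}$ is a symplectic basis of $H_1(\Sigma)$. The ideal $J^+_{g,n}$ is the annihilator of the unit. These ideals determine the ring $\bV_{g,n}$; see \cite[Proposition 3.4, Corollary 4.2]{XZ19}.

\subsection{The moduli space of parabolic bundles}
Let $N_{g,n}$ be the moduli space of stable rank $2$ parabolic bundles with weights $\pm\frac14$ and fixed determinant of degree $0$. The same generators define a graded homomorphism $P_n\to H^*(N_{g,n};\bC)$, whose kernel we call $I^0_{g,n}$.

For any odd integer $n=2m+1$, positive or not, define $G_n(\alpha)=\sum_k\xi_{k,n}t^k$ in $\bC[\alpha,\beta,\gamma][[t]]$ to be the series with constant term $1$ such that
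\begin{equation}\label{eqn_ode}
(1+\beta t^2)\,\frac{dG_n}{dt}=\Big(\alpha+(m-1)\beta t-\frac{\gamma}{2}t^2\Big)G_n .
\end{equation}
The polynomial $\xi_{k,n}$ is homogeneous of weight $k$. With $\xi_{k,n}=0$ for $k<0$, we have
\begin{equation}\label{eqn_xi}
(k+1)\xi_{k+1,n}=\alpha\xi_{k,n}+(m-k)\beta\xi_{k-1,n}-\frac{\gamma}{2}\xi_{k-2,n}\qquad(k\in\bZ).
\end{equation}

\begin{Proposition}\label{prop_classical}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite[Proposition 3.1, Theorem 3.3]{XZ19})} As graded vector spaces,
\[
H^*(N_{g,n};\bC)\cong\bigoplus_{j=0}^g\Lambda_0^j\otimes P_n/I^0_{g-j,n},
\]
where $\Lambda^j_0$ lies in degree $3j$ and has dimension $c_j=\binom{2g}{j}-\binom{2g}{j-2}$.
\item[(b)] \textup{(\cite[(1.3.12), Corollary 1.3.6]{St})} The Poincar\'e polynomial of $N_{g,n}$ is
\[
\frac{(1+t^2)^{n-1}(1+t^3)^{2g}-(2t)^{n-1}t^{2g}(1+t)^{2g}}{(1-t^2)^2}.
\]
\item[(c)] \textup{(\cite[Section 1.4.3, Lemma 1.5.10]{St}, \cite[proof of Proposition 3.5]{XZ19})} The ideal $I^0_{g,n}$ contains $\gamma^{g+1}$, every $\delta_i^2+\beta$, and the Mumford relations $\tau_S\xi_{k,n}$ for $k\ge g+m$ and $|S|\equiv m+1 \pmod 2$.
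\end{enumerate}
\end{Proposition}

\subsection{Properties of $J^+_{g,n}$}
\label{subsec_conditions}
Consider a family of ideals $\hat J_{g,n}\subset P_n$, indexed by $g\ge0$ and odd $n\ge1$. The nine conditions of \cite{XZ23}, imposed for all $(g,n)$, are the following.
\begin{enumerate}
\item $\hat J_{0,1}=(1)$.
\item The leading terms of the non-zero elements of $\hat J_{g,n}$ are exactly the non-zero homogeneous elements of $I^0_{g,n}$.
\item Even flips preserve $\hat J_{g,n}$.
\item Permutations of $\delta_1,\dots,\delta_n$ preserve $\hat J_{g,n}$.
\item $\gamma\hat J_{g,n}\subset\hat J_{g+1,n}\subset\hat J_{g,n}$.
\item $\hat J_{g,n}$ contains $\gamma^{g+1}$ and every $\delta_i^2+\beta-2$.
\item $\pi(\hat J_{g,n+2})\subset\hat J_{g,n}$.
\item For $(g,n)\ne(0,1)$, there is $h\in P_n$ of weight at most $g+m-2$ such that
\[
\tau_S\Big(\xi_{g+m,n}+(-1)^{g+m}\tau_{\{1,\dots,n\}}\xi_{g+m-1,n-2}+h\Big)\in\hat J_{g,n}
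\]
whenever $|S|\equiv m+1\pmod 2$.
\item On the generalized $2$--eigenspace of $\beta$ in $P_n/\hat J_{g,n}$, the simultaneous eigenvalues of $(\alpha,\gamma,\delta_1,\dots,\delta_n)$ are precisely $(\lambda_i,0,\dots,0)$ for $1\le i\le g+m$, where $\lambda_i=(-1)^{i+1}(2i-1)$.
\end{enumerate}

\begin{Proposition}\label{prop_floer}
\leavevmode
\begin{enumerate}
\item[(a)] The family $J^+_{g,n}$ satisfies \textup{(1)--(7)}.
\item[(b)] It satisfies \textup{(9)} with some sequence of integers $\lambda_i$, independent of $(g,n)$, such that $|\lambda_i|=2i-1$.
\item[(c)] In this sequence, $\lambda_1=1$.
\end{enumerate}
\end{Proposition}

In (a), condition (1) says that $\bV_{0,1}=0$, and (4) is diffeomorphism invariance. For (2), see \cite{St}, \cite[Corollary 2.13]{XZ19} and \cite[Proposition 3.14]{KM}. Conditions (3) and (7) are \cite[Section 2.2.2, Corollary 2.6.8]{St}, and (5) is \cite[Lemmas 4.3, 4.4]{XZ19}. The quadratic relation in (6) is \cite[Proposition 4.1]{Kr}. Part (b) is \cite[Corollary 5.4, Lemma 5.6]{XZ19}. Part (c) is the relation $\mu(\Sigma)=-\hat E$ on the two-dimensional space $\bV_{0,3}$, which is the case $n=3$ of \cite[Proposition 5.3]{KM}. Its only role is to fix the sign of $E$.

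\subsection{The ring $R_n$}
Put $x_i=(-1)^{i+1}\delta_i/2$ and $X=x_1+\dots+x_n$, and define
\[
R_n=\bC[\omega,\gamma,x_1,\dots,x_n]/(x_i^2-x_j^2).
\]
We write $x^2$ for the common value of the $x_i^2$, and $R_1=\bC[\omega,\gamma,x]$. The ring $R_n$ is a free module over $B=\bC[\omega,\gamma,x^2]$ with basis the products $x^S=\prod_{i\in S}x_i$.

Substituting $\beta=-4x^2$ identifies $P_n/(\delta_i^2+\beta)$ with $R_n$. Let $I_{g,n}\subset R_n$ be the image of $I^0_{g,n}$. Substituting $\beta=2-4x^2$ identifies $P_n/(\delta_i^2+\beta-2)$ with the same ring. On a homogeneous polynomial of weight $k$, the two substitutions differ by terms of weight at most $k-2$.

In the new coordinates, $\pi$ fixes $\omega$ and sends both $x_{n+1}$ and $x_{n+2}$ to $x_n$. A permutation of the $x_i$ is a permutation of the $\delta_i$ followed by an even flip. If $O$ is the set of odd indices, then $|O|=m+1$ and $\tau_O\alpha=\omega+X$.

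The isotypic decomposition under the even flips is
\[
R_n=\bigoplus_{|S|\le m}R_n^S,\qquad R_n^S=R_n^{S^c}=Bx^S\oplus Bx^{S^c}.
\]
It has $2^{n-1}$ summands, and an ideal invariant under even flips contains the components of its elements. Multiplication by $x_b$ exchanges the indices $S$ and $S\cup\{b\}$ when $b\notin S$. Also $\pi(R^S_{n+2})\subset R^S_n$ when $S\subset\{1,\dots,n\}$.

Let $\rho:R_n\to R_1$ send every $x_i$ to $x$, so that $\rho\pi=\rho$. For $|S|=s\le m$, it restricts to a bijection
\begin{equation}\label{eqn_rho}
\rho:R_n^S\xrightarrow{\ \cong\ }x^sA_{m-s},\qquad\text{where } A_l=B\oplus x^{2l+1}B\quad(l\ge0).
\end{equation}
We will always verify identities within a summand $R_n^S$ by applying $\rho$.

\section{Generators of the ideal $I_{g,n}$}
\label{sec_generators}

For $g\in\bZ$, define $\Xi_{g,n}=\xi_{g+m,n}(\omega+X,-4x^2,\gamma)\in R_n$, and let $\Xi^S_{g,n}$ be its component in $R^S_n$. We drop $n$ from the notation when it is fixed. Equation \eqref{eqn_xi} becomes
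\begin{equation}\label{eqn_Xi}
(g+m+1)\,\Xi_{g+1}=(\omega+X)\,\Xi_g+4gx^2\,\Xi_{g-1}-\frac{\gamma}{2}\,\Xi_{g-2}.
\end{equation}
This section gives a new proof of the following result. Its first assertion is \cite[Theorem 3.1]{XZ23}, and its second is known from \cite{St}.

\begin{Theorem}\label{thm_generators}
The ideal $I_{g,n}$ is generated by $\gamma^{g+1}$ and the even flips of $\Xi_g$, $\Xi_{g+1}$, $\Xi_{g+2}$. Moreover, if $\gamma f\in I_{g+1,n}$, then $f\in I_{g,n}$.
\end{Theorem}

\subsection{Decomposition of $\Xi_{g,n}$}
For an array $Y=(Y_{g,l})_{g,l\in\bZ}$ with entries in $R_1[x^{-1}]$, put
\[
(\cD Y)_{g,l}=Y_{g+1,l}-Y_{g,l+1}-x^2Y_{g,l-1}.
\]
An array $Y$ is determined by $\cD Y$ and the two columns $l=0$ and $l=-1$.

Let $z=t+\cdots\in\bC[x^2][[t]]$ be the solution of $1/t=1/z+x^2z$. With $\beta=-4x^2$, define $H=G_1(\omega)(1-x^2z^2)^{-1/2}\in B[[t]]$ and
\[
h_{g,l}=[t^g]\,Hz^{-l}\in B,\qquad u_{g,l}=h_{g,l}+x^{2l+1}h_{g,-1-l},
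\]
where $[t^g]$ extracts a coefficient. Both are homogeneous of weight $g+l$, and $h_{g,l}=0$ for $g+l<0$. At $x=\gamma=0$ we have $z=t$ and $H=e^{\omega t}$. Therefore
\begin{equation}\label{eqn_h_top}
h_{g,l}|_{x=\gamma=0}=\frac{\omega^{g+l}}{(g+l)!}\qquad(g+l\ge0).
\end{equation}

\begin{Lemma}\label{lem_u}
We have $\cD u=0$ and $u_{g,-1}=u_{g,0}/x$. For every $S\subset\{1,\dots,n\}$, with $s=|S|$, we have $\rho(\Xi^S_{g,n})=x^su_{g,m-s}$.
\end{Lemma}

\begin{proof}
The equation defining $z$ gives $\cD h=0$, and the first two statements follow by substitution. The same equation gives
\[
(1-4x^2t^2)^{1/2}=\frac{1-x^2z^2}{1+x^2z^2},\qquad \frac{dt}{1-4x^2t^2}=\frac{dz}{1-x^2z^2}.
\]
Since $x_i^2=x^2$, it follows that $\exp\big(x_i\int_0^t\frac{dt}{1-4x^2t^2}\big)=(1+x_iz)(1-x^2z^2)^{-1/2}$. Integrating \eqref{eqn_ode}, we obtain
\begin{equation}\label{eqn_product}
\begin{split}
G_n(\omega+X)&=G_1(\omega)\,(1-4x^2t^2)^{m/2}\prod_{i=1}^n\frac{1+x_iz}{(1-x^2z^2)^{1/2}}\\
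&=H\cdot(t/z)^m\prod_{i=1}^n(1+x_iz).
\end{split}
\end{equation}
The coefficient of $t^{g+m}$ is $\Xi_{g,n}=\sum_Sx^Sh_{g,m-|S|}$. The terms indexed by $S$ and $S^c$ give the last statement.
\end{proof}

\begin{Lemma}\label{lem_independent}
Let $|S|\le m$ and $b\notin S$. The components in $R_n^S$ of the elements $x_b^j\,\Xi_a$, for $a,j\ge0$, are linearly independent modulo $\gamma$.
\end{Lemma}

\begin{proof}
By homogeneity we may fix $a+j=d$. Put $l=m-|S|$. Apply $\rho$ and then set $x=1$, $\gamma=0$, denoting this evaluation by a bar. The component of $x_b^j\,\Xi_a$ becomes $\bar u_{a,l}$ for even $j$ and $\bar u_{a,l-1}$ for odd $j$.

Define a linear map $\phi:\bC[y^{\pm1}]\to\bC[\omega]$ by $\phi(y^i)=\bar u_{0,i}$. As $\cD u=0$, our elements are the images under $\phi$ of
\[
(y+y^{-1})^ay^{l}\quad(a\equiv d),\qquad (y+y^{-1})^ay^{l-1}\quad(a\not\equiv d),
\]
with congruences modulo $2$. These Laurent polynomials are independent, because they vanish to different orders at $y=\sqrt{-1}$. All their exponents have the parity of $d+l$. By \eqref{eqn_h_top}, the polynomial $\bar u_{0,i}$ has degree $i$ if $i\ge0$, and degree $-1-i$ if $i<0$. These degrees are distinct as $i$ runs through one parity class. Hence $\phi$ is injective on the span of the corresponding monomials.
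\end{proof}

\subsection{Proof of Theorem \ref{thm_generators}}
For $g\ge0$, let $I'_g$ be the ideal generated by $\gamma^{g+1}$ and the even flips of all $\Xi_a$ with $a\ge g$. By \eqref{eqn_Xi}, the three values $a=g,g+1,g+2$ suffice. By Proposition \ref{prop_classical}(c), $I'_g\subset I_{g,n}$. Put $I'_{-1}=R_n$, and let $K_g$ be the image of $I'_g$ in $R_n/(\gamma)$. Solving \eqref{eqn_Xi} for either of its last two terms shows that
\[
\gamma I'_{g-1}\subset I'_g,\qquad x^2K_g\subset K_{g+1}\qquad(g\ge0).
\]

In particular, $x_b^j\,\Xi_a\in K_g$ whenever $a\ge0$ and $j\ge\max(0,2g-2a)$. We write Poincar\'e series in a variable $q$ recording weight, and compare them coefficientwise. By Lemma \ref{lem_independent}, the series of $K_g$ is at least
\[
\kappa_g=\frac{2^{n-1}q^m}{1-q}\Big(\sum_{a=0}^{g-1}q^{2g-a}+\sum_{a\ge g}q^a\Big)=2^{n-1}q^{g+m}\,\frac{1+q-q^{g+1}}{(1-q)^2}.
\]
Let $d_g$ be the series of $R_n/I'_g$. The exact sequence
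\begin{equation}\label{eqn_exact}
R_n/I'_{g-1}\xrightarrow{\ \gamma\ }R_n/I'_g\longrightarrow \big(R_n/(\gamma)\big)/K_g\longrightarrow0
\end{equation}
gives
\begin{equation}\label{eqn_ineq}
d_g\le q^3d_{g-1}+\frac{(1+q)^{n-1}}{(1-q)^2}-\kappa_g .
\end{equation}
Starting from $d_{-1}=0$, we get $d_g\le D_g$, where
\[
D_g(q)=\frac{(1+q)^{n-1}}{(1-q)^2}\cdot\frac{1-q^{3g+3}}{1-q^3}-\frac{2^{n-1}q^{g+m}}{(1-q)^2}\cdot\frac{1-q^{g+1}}{1-q}
\]
is the solution of \eqref{eqn_ineq} with equality. So $D_g$ also bounds the series of $R_n/I_{g,n}$.

The Lefschetz decomposition of the exterior algebra of $\bC^{2g}$ gives the identity
\[
\sum_{j=0}^gc_j\,y^j\,\frac{1-y^{2(g-j+1)}}{1-y^2}=(1+y)^{2g}.
\]
Using it with $y=t^3$ and with $y=t$, we find that $\sum_jc_jt^{3j}D_{g-j}(t^2)$ is exactly the polynomial in Proposition \ref{prop_classical}(b). By part (a) of that proposition, all our bounds are equalities. Thus $I'_g=I_{g,n}$. Equality in \eqref{eqn_ineq} also forces the first map in \eqref{eqn_exact} to be injective, which is the second assertion. \qed

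\section{The one-punctured case}
\label{sec_n=1}

\begin{Definition}
Let $\lambda_1,\lambda_2,\dots$ be distinct complex numbers. A family $\hat J_{g,n}$ is \emph{admissible} for this sequence if it satisfies \textup{(2)--(7)} and every element of $\hat J_{g,n}$ vanishes at the points $(\alpha,\beta,\gamma,\delta_1,\dots,\delta_n)=(\lambda_i,2,0,\dots,0)$, $1\le i\le g+m$.
\end{Definition}

An element of $\hat J_{g,n}$ vanishes at any simultaneous eigenvalue on $P_n/\hat J_{g,n}$. So (2)--(7) and (9) imply admissibility, and $J^+_{g,n}$ is admissible for the sequence in Proposition \ref{prop_floer}(b).

Fix an admissible family. Extend the sequence by $\lambda_{1-i}=\lambda_i$, and put $\nu_g=\lambda_{g+1}-\lambda_g$. By (6), the ideal $\hat J_{g,n}$ is the preimage of its image $J_{g,n}\subset R_n$ under $\beta=2-4x^2$. Every element of $R_n$ lifts to a polynomial of the same weight not involving $\beta$. Hence, by (2), the leading terms of $J_{g,n}$ are the non-zero homogeneous elements of $I_{g,n}$. Using (3), we can choose
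\[
f^S_{g,n}=f^{S^c}_{g,n}\in J_{g,n}\cap R^S_n\quad\text{with leading term }\Xi^S_{g,n}.
\]
Put $r_g=f^\emptyset_{g,1}$ for $g\ge0$, so that $r_0=1$, and put $r_g=0$ for $g<0$.

\begin{Theorem}\label{thm_n=1}
For every admissible family, the following hold.
\begin{enumerate}
\item[(a)] For all $g\in\bZ$,
\begin{equation}\label{eqn_r}
(g+1)r_{g+1}=(\omega+x-\lambda_{g+1})r_g+(4gx^2+\nu_gx)r_{g-1}-\frac\gamma2r_{g-2}.
\end{equation}
\item[(b)] For all $g\ge1$, we have $\nu_{g+2}+2\nu_{g+1}+\nu_g=0$.
\end{enumerate}
\end{Theorem}

We record a consequence before giving the proof.

\begin{Corollary}\label{cor_signs}
The family $J^+_{g,n}$ satisfies \textup{(9)}.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm_n=1}(b), $(-1)^g\nu_g$ is an affine function of $g\ge1$. By Proposition \ref{prop_floer}(b), its absolute value is $2$ if $\lambda_g$ and $\lambda_{g+1}$ have the same sign, and $4g$ otherwise. The function is not constant, because the $\lambda_i$ are unbounded. So it is $4g$ or $-4g$ identically, and the signs of the $\lambda_i$ alternate. Finally, $\lambda_1=1$.
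\end{proof}

\subsection{Relations of low weight}

\begin{Lemma}\label{lem_lift}
\leavevmode
\begin{enumerate}
\item[(a)] The ideal $J_{g,n}$ is generated by $\gamma^{g+1}$ and the $f^S_{a,n}$ with $g\le a\le g+2$. An element of weight $w$ is a sum of multiples of these generators, each of weight at most $w$.
\item[(b)] An element of $J_{g,n}\cap R^S_n$ of weight at most $g+m$ is a scalar multiple of $f^S_{g,n}$ modulo $\gamma^{g+1}$. If $g+m<3g+3$, it is exactly such a multiple.
\item[(c)] If $\gamma f\in J_{g+1,n}$, then $f\in J_{g,n}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The listed elements lie in $J_{g,n}$ by (5) and (6), and their leading terms generate $I_{g,n}$ by Theorem \ref{thm_generators}. Cancelling leading terms proves (a) by induction on the weight. Projecting to $R^S_n$ gives (b). In (c), the leading term of $f$ lies in $I_{g,n}$ by Theorem \ref{thm_generators}. We may cancel it by an element of $J_{g,n}$ and use induction, since $\gamma J_{g,n}\subset J_{g+1,n}$.
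\end{proof}

Let $p_k=\frac1{k!}\prod_{i=1}^k(\omega-\lambda_i)$ for $k\ge0$, and $p_{-1}=0$. Setting $\gamma$ and all the $x_i$ to zero turns $f^\emptyset_{g,n}$ into a polynomial in $\omega$. Its leading term is $\omega^{g+m}/(g+m)!$ by \eqref{eqn_h_top}, and it vanishes at $\lambda_1,\dots,\lambda_{g+m}$. Hence
\begin{equation}\label{eqn_p}
f^\emptyset_{g,n}\equiv p_{g+m}\pmod{x_1,\dots,x_n,\gamma}.
\end{equation}

Define an array $U$ in $R_1[x^{-1}]$ by
\begin{equation}\label{eqn_U}
U_{g,0}=r_g,\qquad U_{g,-1}=r_g/x,\qquad \cD U=0.
\end{equation}
For instance, $U_{g,1}=r_{g+1}-xr_g=x^3U_{g,-2}$ and $U_{g,2}=U_{g+1,1}-x^2r_g$.

\begin{Lemma}\label{lem_three_five}
For $g\ge0$, we have $U_{g,1}\in A_1+(\gamma)$ and $U_{g,2}\in A_2+(\gamma)$.
\end{Lemma}

\begin{proof}
Consider the two elements
\[
\pi f^\emptyset_{g,n+2}-f^\emptyset_{g+1,n}+x_1f^{\{1\}}_{g,n}\in R^\emptyset_n,\qquad \pi f^{\{1\}}_{g,3}-xr_g\in R_1,
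\]
where $n=1$ in the second case. They lie in $J_{g,n}$ by (5) and (7). Their parts of weight $g+m+1$ vanish by Lemma \ref{lem_u}. By Lemma \ref{lem_lift}(b), each is congruent modulo $\gamma$ to a scalar multiple of $f^\emptyset_{g,n}$. Each vanishes when $\gamma$ and the $x_i$ are set to zero, by \eqref{eqn_p} and the fact that $R_3^{\{1\}}\subset(x_1,x_2,x_3)$. So both scalars are zero.

Modulo $\gamma$, we therefore have $\rho f^\emptyset_{g,3}\equiv U_{g,1}$ and $\rho f^{\{1\}}_{g,3}\equiv xr_g$. Taking $n=3$ then gives $\rho f^\emptyset_{g,5}\equiv U_{g,2}$. The lemma follows from \eqref{eqn_rho}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_n=1}(a)}
Elements of $A_1$ have no term linear in $x$. So Lemma \ref{lem_three_five} and \eqref{eqn_p} give
\begin{equation}\label{eqn_first_order}
r_g\equiv p_g+xp_{g-1}\pmod{x^2,\gamma}\qquad(g\ge0).
\end{equation}
Put $e_g=(g+1)r_{g+1}-(\omega+x-\lambda_{g+1})r_g$. For $g\ge0$ it follows that
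\[
e_g\equiv x\big(gp_g-(\omega-\lambda_{g+1})p_{g-1}\big)=\nu_gxp_{g-1}\pmod{x^2,\gamma}.
\]

Equation \eqref{eqn_r} is trivial for $g<0$. For $g\ge0$, let $Q$ be the difference of its two sides. We have just shown that $Q\in(x^2,\gamma)$, and $Q$ has weight at most $g$ by \eqref{eqn_Xi}. Hence $Q=0$ if $g\le1$. If $g\ge2$, then $Q\in J_{g-1,1}$ by (5). By Lemma \ref{lem_lift}(a), $Q$ is a linear combination of $r_g,\ \omega r_{g-1},\ xr_{g-1},\ r_{g-1}$, which we write as
\[
Q=(a\omega+bx+c)\,r_{g-1}+d\,e_{g-1},\qquad a,b,c,d\in\bC.
\]
Reducing modulo $(x,\gamma)$ gives $a=c=0$. Reducing modulo $(x^2,\gamma)$ then gives $bp_{g-1}+d\nu_{g-1}p_{g-2}=0$. Since $\nu_{g-1}\ne0$, we conclude that $b=d=0$. \qed

\subsection{Proof of Theorem \ref{thm_n=1}(b)}
We extend the recursion \eqref{eqn_r} to the other columns of $U$. Define
\begin{equation}\label{eqn_T}
\begin{split}
T_{g,l}={}&(g+l+1)U_{g+1,l}-(\omega-\lambda_{g+l+1})U_{g,l}\\
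&-(2l+1)x^2U_{g,l-1}-4gx^2U_{g-1,l}+\frac\gamma2U_{g-2,l}.
\end{split}
\end{equation}

\begin{Lemma}\label{lem_T}
For all $g,l\in\bZ$,
\begin{gather*}
(\cD T)_{g,l}=(\nu_{g+l}+\nu_{g+l+1})\,x^2U_{g,l-1},\\
T_{g,0}=\nu_gx^2U_{g-1,-1},\qquad T_{g,-1}=-\nu_gx^2U_{g-1,-2}.
\end{gather*}
\end{Lemma}

\begin{proof}
Since $\cD U=0$, applying $\cD$ to the five terms of \eqref{eqn_T} gives, in order,
\[
2x^2U_{g+1,l-1},\quad (\lambda_{g+l+2}-\lambda_{g+l})x^2U_{g,l-1},\quad 2x^2(U_{g,l}-x^2U_{g,l-2}),\quad -4x^2U_{g,l},\quad 0.
\]
The first, third and fourth add up to $2x^2(\cD U)_{g,l-1}=0$. The formula for $T_{g,0}$ restates \eqref{eqn_r}. Substituting $x^3U_{g,-2}=r_{g+1}-xr_g$ into \eqref{eqn_T} gives
\[
xT_{g,-1}=T_{g,0}-\nu_gr_g=-\nu_g(r_g-xr_{g-1}),
\]
which is the last formula.
\end{proof}

Two applications of the first identity in Lemma \ref{lem_T} yield
\[
T_{g,1}=-\nu_gx^2r_{g-1},\qquad T_{g,2}=-(2\nu_{g+1}+\nu_{g+2})x^2r_g-\nu_gx^3r_{g-1}.
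\]
Let $g\ge1$. By \eqref{eqn_first_order}, the coefficient of $x^3$ in $T_{g,2}|_{\gamma=0}$ is $-(\nu_{g+2}+2\nu_{g+1}+\nu_g)p_{g-1}$. On the other hand, \eqref{eqn_T} and Lemma \ref{lem_three_five} show that $T_{g,2}\in A_2+(\gamma)$, since $x^2A_1\subset A_2$. So this coefficient is zero. \qed

\section{The sub-leading term}
\label{sec_subleading}

From here on, $\lambda_i=(-1)^{i+1}(2i-1)$ for all $i\in\bZ$, so that $\nu_g=(-1)^g4g$. The polynomials $r_g$ and $U_{g,l}$ are now given explicitly by \eqref{eqn_r} and \eqref{eqn_U}, and do not depend on the family.

\begin{Lemma}\label{lem_U}
For all $g,l\in\bZ$,
\begin{equation}\label{eqn_U_rec}
T_{g,l}=(-1)^{g+l}4g\,x^2U_{g-1,l-1}.
\end{equation}
Moreover, $U_{g,l}\in A_l$ for $l\ge0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem_T}, the two sides of \eqref{eqn_U_rec} agree for $l=0$ and $l=-1$, and $\cD$ sends both to $(-1)^{g+l+1}4x^2U_{g,l-1}$. Hence they are equal.

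The second statement is clear for $l=0$. For $l\ge0$, \eqref{eqn_U} shows that $U_{g,l}$ equals $r_{g+l}$ plus a $\bC[x]$--linear combination of earlier $r_i$. So it is $0$ for $g+l<0$ and $1$ for $g+l=0$. For $l\ge1$ and $g+l\ge0$, we can solve \eqref{eqn_U_rec} for $U_{g+1,l}$. The statement follows by induction on $g+l$, because $x^2A_{l-1}\subset A_l$.
\end{proof}

By \eqref{eqn_rho}, for $g\ge0$ and $|S|=s\le m$ there is a unique $F^S_{g,n}\in R^S_n$ with
\begin{equation}\label{eqn_F}
\rho(F^S_{g,n})=x^sU_{g,m-s}.
\end{equation}
We put $F^{S^c}_{g,n}=F^S_{g,n}$. Then \eqref{eqn_F} also holds for $s=m+1$, since $xU_{g,-1}=U_{g,0}$. Define
\[
F_{g,n}=\sum_{|S|\le m}F^S_{g,n},\qquad \Xi'_{g,n}=\xi_{g+m-1,n-2}(\omega-X,-4x^2,\gamma).
\]

\begin{Proposition}\label{prop_subleading}
The element $F_{g,n}-\Xi_{g,n}-(-1)^{g+m}\Xi'_{g,n}$ has weight at most $g+m-2$.
\end{Proposition}

\begin{proof}
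\textbf{Step 1: $n=1$.} Write $u_g=\Xi_{g,1}$ and $v_g=\xi_{g,-1}(\omega-x,-4x^2,\gamma)$. From \eqref{eqn_ode} we get $G_1(\omega+x)=(1+2xt)\,G_{-1}(\omega-x)$. Together with \eqref{eqn_xi}, this gives
\[
u_g=v_g+2xv_{g-1},\qquad gv_g=(\omega-x)v_{g-1}+4gx^2v_{g-2}-\frac\gamma2v_{g-3}.
\]
We claim that $r_g=u_g+(-1)^gv_{g-1}$ up to terms of weight at most $g-2$. This is clear for $g\le0$. Assume it up to $g$. The part of weight $g+1$ on the right of \eqref{eqn_r} is $(g+1)u_{g+1}$, by \eqref{eqn_Xi}. The part of weight $g$ is $(-1)^g$ times
\begin{align*}
&(\omega+x)v_{g-1}-(2g+1)u_g-4gx^2v_{g-2}+4gxu_{g-1}-\frac\gamma2v_{g-3}\\
&\qquad=(\omega-x)v_{g-1}+4gx^2v_{g-2}-\frac\gamma2v_{g-3}-(2g+1)v_g=-(g+1)v_g.
\end{align*}
This proves the claim for $g+1$.

\textbf{Step 2: general $n$.} By \eqref{eqn_ode}, $G_{n-2}=(1+\beta t^2)^{-1/2}G_n$. So $\Xi'_{g,n}$ is the coefficient of $t^{g+m}$ in \eqref{eqn_product} after replacing each $x_i$ by $-x_i$ and $H$ by $H'=t(1-4x^2t^2)^{-1/2}H$. As in Lemma \ref{lem_u}, $\rho$ sends its component in $R^S_n$ to $(-x)^su'_{g,m-s}$, where
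\[
u'_{g,l}=h'_{g,l}-x^{2l+1}h'_{g,-1-l},\qquad h'_{g,l}=[t^g]\,H'z^{-l}.
\]
Here $\cD u'=0$ and $u'_{g,-1}=-u'_{g,0}/x$. Therefore the array
\[
Y_{g,l}=U_{g,l}-u_{g,l}-(-1)^{g+l}u'_{g,l}
\]
satisfies $\cD Y=0$ and $Y_{g,-1}=Y_{g,0}/x$. By Step 1, $Y_{g,l}$ has weight at most $g+l-2$ for $l=0$ and $l=-1$. The recurrence extends this bound to all $l\ge0$. The components of the element in the proposition have images $x^sY_{g,m-s}$ under $\rho$, so we are done.
\end{proof}

In particular, $F^S_{g,n}$ has leading term $\Xi^S_{g,n}$.

\section{Characterization of the ring structure}
\label{sec_main}

The first assertion below is \cite[Theorem 5.2]{XZ23}.

\begin{Theorem}\label{thm_main}
A family of ideals $\hat J_{g,n}\subset P_n$ coincides with $J^+_{g,n}$ for all $(g,n)$ if and only if it satisfies conditions \textup{(1)--(9)} of Section \ref{subsec_conditions}. Condition \textup{(8)} is a consequence of the others. The ideal $J^+_{g,n}$ is the preimage, under $\beta=2-4x^2$, of the ideal of $R_n$ generated by $\gamma^{g+1}$ and the even flips of $F_{g,n}$, $F_{g+1,n}$, $F_{g+2,n}$.
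\end{Theorem}

\begin{proof}
Let $\hat J_{g,n}$ be any family satisfying (1)--(7) and (9), and use the notation of Section \ref{sec_n=1}. We claim that
\begin{equation}\label{eqn_claim}
F^S_{g,n}\in J_{g,n}\quad\text{for all $g\ge0$ and all $S$.}
\end{equation}
For $n=1$ this is Theorem \ref{thm_n=1}(a). Assume it for $n=2m+1$, so that we may take $f^S_{g,n}=F^S_{g,n}$. We prove it for $n+2$ in two steps. Let $s=|S|\le m+1$, and put $l=m+1-s$.

\textbf{Step 1: $g\ge m+1$.} By (3) and (4), we may assume that $S=\{1,\dots,s\}$, which is contained in $\{1,\dots,n\}$. Applying $\rho$ and using $\cD U=0$, we see that
\[
\pi F^S_{g,n+2}=
\begin{cases}
x_s\,F^{S\setminus\{s\}}_{g,n}&\text{if } s\ge1,\\[2pt]
F^\emptyset_{g+1,n}-x_1F^{\{1\}}_{g,n}&\text{if } s=0.
\end{cases}
\]
This lies in $J_{g,n}$ by the induction hypothesis and (5). Put $Q=f^S_{g,n+2}-F^S_{g,n+2}$. The leading terms cancel, so $Q$ has weight at most $g+m$. By (7), $\pi Q\in J_{g,n}\cap R_n^S$. Lemma \ref{lem_lift}(b) then gives $\pi Q=cF^S_{g,n}$ for some $c\in\bC$. Hence
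\[
c\,x^sU_{g,l-1}=\rho Q\in x^sA_l .
\]
The leading term of $U_{g,l-1}$ is $h_{g,l-1}+x^{2l-1}h_{g,-l}$. Since $g\ge l$, it contains the monomial $x^{2l-1}\omega^{g-l}$ by \eqref{eqn_h_top}. No element of $A_l$ contains this monomial. Thus $c=0$, so $Q=0$ and $F^S_{g,n+2}\in J_{g,n+2}$.

\textbf{Step 2: all $g\ge0$.} We use descending induction on $g$. Suppose the claim holds for $n+2$ in every genus greater than $g$, for all subsets. Choose $b\notin S$, and note that
\[
x^sU_{a,l}=\rho\big(F^S_{a,n+2}\big),\qquad x^{s+2}U_{a,l-1}=\rho\big(x_bF^{S\cup\{b\}}_{a,n+2}\big).
\]
Multiply \eqref{eqn_U_rec}, with indices $(g+2,l)$, by $x^s$. The result expresses $\gamma F^S_{g,n+2}$ as a $B$--linear combination of the elements $F^S_{a,n+2}$ and $x_bF^{S\cup\{b\}}_{a,n+2}$ with $a>g$. These lie in $J_{g+1,n+2}$. By Lemma \ref{lem_lift}(c), $F^S_{g,n+2}\in J_{g,n+2}$. This proves \eqref{eqn_claim}.

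\textbf{Step 3: conclusion.} By \eqref{eqn_claim} and Lemma \ref{lem_lift}(a), $J_{g,n}$ is generated by $\gamma^{g+1}$ and the components of $F_{g,n},F_{g+1,n},F_{g+2,n}$. The components of an element span the same space as its even flips. So $\hat J_{g,n}$ is the explicit ideal in the statement.

Next, the substitution $\beta=-4x^2$ sends
\[
\tau_O\big(\xi_{g+m,n}+(-1)^{g+m}\tau_{\{1,\dots,n\}}\xi_{g+m-1,n-2}\big)
\]
to $\Xi_{g,n}+(-1)^{g+m}\Xi'_{g,n}$. Using $\beta=2-4x^2$ instead changes only terms of weight at most $g+m-2$. By Proposition \ref{prop_subleading}, adding a suitable polynomial of weight at most $g+m-2$ produces a lift of $F_{g,n}$, and this lift lies in $\hat J_{g,n}$. Since $|O|=m+1$, condition (8) now follows from (3).

We have shown that at most one family satisfies (1)--(7) and (9), and that such a family also satisfies (8). The family $J^+_{g,n}$ satisfies (1)--(7) by Proposition \ref{prop_floer}(a), and it satisfies (9) by Corollary \ref{cor_signs}. The theorem follows.
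\end{proof}

\begin{remark}
With $\nu_g=(-1)^g4g$, equation \eqref{eqn_r} is the recursion of \cite[Theorem 6.3]{XZ23}, from which the excision formula for $n=1$ is derived there. The first relations for larger $n$ are
\begin{align*}
F_{0,3}&=\omega+X-1,\\
F_{1,3}&=\tfrac12(\omega-1)(\omega+3)+\tfrac32x^2+(\omega-1)X+\sum_{i<j}x_ix_j,\\
F_{0,5}&=\tfrac12(\omega-1)(\omega+3)+\tfrac12x^2+(\omega-1)X+\sum_{i<j}x_ix_j.
\end{align*}
\end{remark}

\end{document}
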